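\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ie}{\mathrm{i}}
\newcommand{\dif}[1]{\,\mathrm{d}#1}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of conditional estimates for $L'/L$]{A short proof of conditional estimates for the logarithmic derivative of Dirichlet $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the Generalized Riemann Hypothesis implies $|(L'/L)(1,\chi)|\leq 2\log\log q-1/2$ for every primitive character $\chi$ modulo $q\geq 10^{30}$. This contains a theorem of Chirre, Hagen and Simoni\v{c}. The proof rests on one explicit formula, and it needs neither an error term in the prime number theorem nor a computer verification. The same argument sharpens their bounds inside the critical strip and for the Riemann zeta-function on the $1$-line.
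\end{abstract}

\maketitle

\section{Introduction}

Write $s=\sigma+\ie t$, and denote by $\Lambda(n)$ the von Mangoldt function and by $\gamma$ Euler's constant. Under the Riemann Hypothesis (RH), the logarithmic derivative of the Riemann zeta-function can be approximated to the right of the critical line by a short piece of the series $-\sum\Lambda(n)n^{-s}$. This leads to Littlewood's estimates $(\zeta'/\zeta)(1+\ie t)\ll\log\log t$ and $(\zeta'/\zeta)(s)\ll(\log t)^{2-2\sigma}$ for fixed $1/2<\sigma<1$ and large $t$, see~\cite[Corollary 13.14]{MV}.

We are concerned with explicit analogues for $L(s,\chi)$, where $\chi$ is a primitive character modulo $q$. By the Generalized Riemann Hypothesis (GRH) we mean that the non-trivial zeros of $L(s,\chi)$ and of $\zeta(s)$ have real part $1/2$. On this hypothesis, Ihara, Murty and Shimura~\cite[Corollary 3.3.2]{IMS} bounded $|(L'/L)(1,\chi)|$ by $2\log\log q+2-\log 4+o(1)$. Chirre, Hagen and Simoni\v{c}~\cite[Theorem 1]{CHS} lowered the constant term by showing that
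\begin{equation}\label{eq:CHS1}
\left|\frac{L'}{L}(1,\chi)\right|\leq 2\log\log q-0.4989+5.91\frac{(\log\log q)^2}{\log q}
\end{equation}
for $q\geq10^{30}$, and that $|(L'/L)(1,\chi)|\leq 2\log\log q$ for $q\geq 10^{153}$. Our main purpose is to give a simple proof of the following result, which contains both assertions.

\begin{theorem}\label{thm:one}
Under GRH, every primitive character $\chi$ modulo $q\geq10^{30}$ satisfies
\begin{equation}\label{eq:main}
\left|\frac{L'}{L}(1,\chi)\right|\leq 2\log\left(\frac{\log q}{2}+2\log\log q\right)+1-\gamma\leq 2\log\log q-\frac12.
\end{equation}
\end{theorem}

The middle expression is $2\log\log q+1-\gamma-\log4+o(1)$, where $1-\gamma-\log 4=-0.9635\ldots$. Our argument works equally well inside the critical strip.

\begin{theorem}\label{thm:strip}
Under GRH, for every primitive character $\chi$ modulo $q\geq10^{30}$ and $1/2+1/\log\log q\leq\sigma<1$,
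\[
\left|\frac{L'}{L}(\sigma,\chi)\right|\leq\frac{C_\sigma\log q}{(\log q)^{2\sigma-1}-3}\leq C_\sigma(\log q)^{2-2\sigma}+\frac{5.25(\log q)^{3-4\sigma}}{1-\sigma},
\]
where
\[
C_\sigma=1+\frac{1}{1-\sigma}-\frac1\sigma=\frac{-\sigma^2+3\sigma-1}{\sigma(1-\sigma)}.
\]
\end{theorem}

This implies Theorems 3 and 4 of~\cite{CHS}, see Remark~\ref{rem:compare}. Chirre~\cite[Theorem 1]{Chi} obtained the constant $C_\sigma$ for the real part of $(L'/L)(\sigma,\chi)$ by using extremal bandlimited functions. Theorem~\ref{thm:strip} gives it for the modulus. There is also a version of Theorem~\ref{thm:one} in the $t$-aspect.

\begin{theorem}\label{thm:zeta}
Under RH, for $t\geq10^{30}$,
\[
\left|\frac{\zeta'}{\zeta}(1+\ie t)\right|\leq 2\log\left(\frac{\log t}{2}+2\log\log t\right)+1-\gamma\leq 2\log\log t-\frac12.
\]
\end{theorem}

This sharpens~\cite[Theorem 5]{CHS}. Recently, Chirre and Molero~\cite[Theorems 1 and 3]{CM} proved explicit bounds for $t\geq e^{18}$ with constant term $1-\gamma-\log4$ for the real part of $(\zeta'/\zeta)(1+\ie t)$, and $0.0784-\gamma$ for its modulus. They use bandlimited functions for the first bound, and Selberg's moment formula in addition for the second. A preprint of Dong, Yang, Zhao and Zhou~\cite[Theorem 1.18]{DYZZ} gives the constant term $-1-\gamma$ for the modulus as $t\to\infty$. That is smaller than ours, but it comes without an explicit range.

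The proof of~\eqref{eq:CHS1} in~\cite{CHS} starts from Selberg's moment formula. Its sum over primes is handled by the explicit formula for $\psi(x)$, Schoenfeld's bound for $\psi(x)-x$ and a computer check. Its sum over zeros is handled by two further explicit formulas, due to Lamzouri, Li and Soundararajan~\cite[Lemmas 2.3 and 2.4]{LLS}. We use only one kernel, whose poles are at $\sigma$ and $1-\sigma$. On the critical line its modulus is a multiple of the Poisson kernel. The sum over zeros is therefore bounded in terms of $(L'/L)(\sigma,\chi)$ itself, and this term can be moved to the left-hand side. The same formula for $\zeta(s)$ bounds the sum over primes.

These ingredients have a history. For $\sigma=1$, the formula in Lemma~\ref{lem:explicit} is the one used by Ihara~\cite{Ihara} and in~\cite{IMS}. It also underlies the two lemmas of~\cite{LLS} just mentioned, and its real part for $\zeta(1+\ie t)$ occurs in~\cite{CM}. Absorbing the sum over zeros into the left-hand side is an idea of Selberg, see~\cite[Section 13.2]{MV}. In~\cite[Section 4.1]{LLS} it is applied to this very formula, with a sum of fixed length, to get a bound of order $\log q$. For $\sigma<1$, our weight is proportional to the one produced by the extremal functions of Carneiro, Chirre and Milinovich~\cite[Lemma 9]{CChiM}. What we add is the observation that this formula alone, taken in absolute value, proves all three theorems. We derive it from scratch, and we quote only standard facts about Hadamard products and $\Gamma'/\Gamma$.

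Section~\ref{sec:formula} contains the explicit formula. Its two sums are estimated in Sections~\ref{sec:primes} and~\ref{sec:zeros}. Theorems~\ref{thm:one} and~\ref{thm:strip} follow in Section~\ref{sec:proofs}, and Theorem~\ref{thm:zeta} in Section~\ref{sec:zeta}.

\section{The explicit formula}\label{sec:formula}

In Sections~\ref{sec:formula}--\ref{sec:proofs} we assume GRH, and $\chi$ is a primitive character modulo $q\geq10^{30}$. The statements about $\zeta(s)$ use only RH. Let $1/2<\sigma\leq1$ and $r\geq7$, define $x$ by $x^{\sigma-1/2}=r$, and put
\[
w(u)=\frac{r^2u^{-\sigma}-u^{\sigma-1}}{r^2-1},\qquad
K(z)=\frac{2\sigma-1}{r^2-1}\cdot\frac{x^{z+\sigma-1}-1}{(z+\sigma-1)(\sigma-z)}.
\]
Then $w(1)=1$ and $w\geq0$ on $[1,x]$. The singularity of $K$ at $1-\sigma$ is removable, and $K(0)>0$. Theorem~\ref{thm:one} needs only the case $\sigma=1$, in which
\[
x=r^2,\qquad w(u)=\frac{x/u-1}{x-1},\qquad K(z)=\frac{x^z-1}{(x-1)z(1-z)},\qquad K(0)=\frac{\log x}{x-1}.
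\]

\begin{lemma}\label{lem:explicit}
Let $Z(s)=(s-1)\zeta(s)$. Then
\begin{align}
\frac{L'}{L}(\sigma,\chi)&=-\sum_{n\leq x}\Lambda(n)\chi(n)w(n)+\sum_{L(\omega,\chi)=0}K(\omega),\label{eq:EFL}\\
\frac{Z'}{Z}(\sigma)&=\int_1^xw(u)\dif{u}-\sum_{n\leq x}\Lambda(n)w(n)+\sum_{Z(\omega)=0}K(\omega),\label{eq:EFZ}
\end{align}
where $\omega$ runs over all zeros, trivial or not, with multiplicity.
\end{lemma}

\begin{proof}
Let $F(s)$ be $L(s,\chi)$ or $Z(s)$. This function is entire of order $1$, and $F(\sigma)\neq0$. By Hadamard's theorem its zeros satisfy $\sum_\omega(1+|\omega|)^{-3/2}<\infty$, and
\begin{equation}\label{eq:hadamard}
\frac{F'}{F}(\sigma)=\frac{F'}{F}(s)+\sum_\omega\left(\frac{1}{\sigma-\omega}-\frac{1}{s-\omega}\right).
\end{equation}
We apply to both sides the linear functional
\[
I(g)=\frac{2\sigma-1}{r^2-1}\cdot\frac{1}{2\pi\ie}\int_{2-\ie\infty}^{2+\ie\infty}\frac{g(s)\,x^{s+\sigma-1}}{(s+\sigma-1)(s-\sigma)}\dif{s}.
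\]
For $\Re\alpha,\Re\beta<2$, the residue theorem gives
\[
\frac{1}{2\pi\ie}\int_{2-\ie\infty}^{2+\ie\infty}\frac{y^{s-\alpha}}{(s-\alpha)(s-\beta)}\dif{s}=
\begin{cases}
(y^{\beta-\alpha}-1)/(\beta-\alpha), & y\geq1,\\
0, & 0<y\leq1,
\end{cases}
\]
where the quotient means $\log y$ if $\alpha=\beta$. Take $\alpha=1-\sigma$. With $\beta=\sigma$ and $y=x/u$ we find that $I(u^{-s})$ equals $w(u)$ for $1\leq u\leq x$ and vanishes for $u>x$. In particular $I(1)=1$. With $\beta=\omega$ and $y=x$ we find
\begin{equation}\label{eq:IK}
I\left(\frac{1}{\sigma-\omega}-\frac{1}{s-\omega}\right)=I\left(\frac{s-\sigma}{(\sigma-\omega)(s-\omega)}\right)=K(\omega).
\end{equation}
Thus~\eqref{eq:hadamard} becomes
\begin{equation}\label{eq:general}
\frac{F'}{F}(\sigma)=I\left(\frac{F'}{F}\right)+\sum_\omega K(\omega).
\end{equation}
To justify the termwise integration, note that on $\Re s=2$ the larger of $|s+\sigma-1|$ and $|s-\omega|$ is $\gg1+|\omega|$. Hence the integrand belonging to $\omega$ is
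\[
\ll(1+|\omega|)^{-3/2}\left(|s+\sigma-1|^{-3/2}+|s-\omega|^{-3/2}\right),
\]
and the integral of the last factor is bounded independently of $\omega$. The lemma follows on inserting into~\eqref{eq:general} the expansions
\[
\frac{L'}{L}(s,\chi)=-\sum_{n=1}^\infty\Lambda(n)\chi(n)n^{-s},\qquad
\frac{Z'}{Z}(s)=\int_1^\infty u^{-s}\dif{u}-\sum_{n=1}^\infty\Lambda(n)n^{-s},
\]
which converge absolutely on $\Re s=2$.
\end{proof}

We need two bounds for $K$. If $\Re\rho=1/2$, then $(\rho+\sigma-1)(\sigma-\rho)=|\sigma-\rho|^2$ and $|x^{\rho+\sigma-1}-1|\leq r+1$, so
\begin{equation}\label{eq:Krho}
|K(\rho)|\leq\frac{2}{r-1}\,\Re\frac{1}{\sigma-\rho}.
\end{equation}
The trivial zeros other than $0$ are simple and lie at negative integers. Since $(k+1-\sigma)(k+\sigma)\geq k(k+1)$ and $r\geq7$, they contribute at most
\begin{equation}\label{eq:Ktrivial}
\sum_{k=1}^\infty|K(-k)|\leq\frac{1}{r^2-1}\sum_{k=1}^\infty\frac{1}{k(k+1)}\leq\frac{0.125}{r-1}.
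\end{equation}

\section{The sum over prime numbers}\label{sec:primes}

Put $c=(Z'/Z)(\sigma)$. This is a real number, and $c=\gamma$ when $\sigma=1$. The non-trivial zeros $\rho$ of $\zeta(s)$ satisfy the classical identity~\cite[Equations 10.29 and 10.30]{MV}
\begin{equation}\label{eq:realZ}
2\sum_\rho\Re\frac{1}{s-\rho}=2\,\Re\frac{Z'}{Z}(s)-\log\pi+\Re\frac{\Gamma'}{\Gamma}\left(\frac s2+1\right).
\end{equation}
The function $\Gamma'/\Gamma$ increases on $(0,\infty)$, and $(\Gamma'/\Gamma)(3/2)-\log\pi=2-\gamma-\log4\pi<-1.1$. At $s=\sigma$, the positive quantity~\eqref{eq:realZ} is therefore at most $2c-1.1$. In particular $c>0$. Now~\eqref{eq:EFZ}, \eqref{eq:Krho} and~\eqref{eq:Ktrivial} give
\begin{equation}\label{eq:primes}
\sum_{n\leq x}\Lambda(n)w(n)\leq\int_1^xw(u)\dif{u}-c+\frac{2c-0.97}{r-1}.
\end{equation}

\section{The sum over the zeros}\label{sec:zeros}

Put $M=|(L'/L)(\sigma,\chi)|$, and let $\mathfrak{a}$ be $0$ for even $\chi$ and $1$ for odd $\chi$. For the non-trivial zeros $\rho_\chi$ of $L(s,\chi)$, the counterpart of~\eqref{eq:realZ} is~\cite[Equations 10.37 and 10.38]{MV}
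\[
2\sum_{\rho_\chi}\Re\frac{1}{\sigma-\rho_\chi}=2\,\Re\frac{L'}{L}(\sigma,\chi)+\log\frac q\pi+\frac{\Gamma'}{\Gamma}\left(\frac{\sigma+\mathfrak{a}}{2}\right).
\]
As $(\Gamma'/\Gamma)(1)-\log\pi=-\gamma-\log\pi<-1.72$, this is at most $\log q+2M-1.72$. We apply~\eqref{eq:Krho} and~\eqref{eq:Ktrivial}, and allow for a simple zero at the origin, to get
\begin{equation}\label{eq:zeros}
\sum_{L(\omega,\chi)=0}|K(\omega)|\leq K(0)+\frac{\log q+2M-1.59}{r-1}.
\end{equation}

\section{Proof of Theorems~\ref{thm:one} and~\ref{thm:strip}}\label{sec:proofs}

Take absolute values in~\eqref{eq:EFL}, recalling that $w\geq0$, and insert~\eqref{eq:primes} and~\eqref{eq:zeros}. The result is
\begin{equation}\label{eq:master}
M+c\leq J+\frac{\log q+2(M+c)-2.56}{r-1},\qquad\text{where}\quad J=\int_1^xw(u)\dif{u}+K(0).
\end{equation}
It remains to choose $r$.

\begin{proof}[Proof of Theorem~\ref{thm:one}]
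Let $\sigma=1$ and $r=\frac12\log q+2\log\log q$, so that $U=2\log r+1-\gamma$ is the middle expression in~\eqref{eq:main}. Since $\log q>69$, we have $4<\log\log q<\frac{1}{16}\log q$, and hence $40<r<\frac58\log q$. As $2\log\frac58+1-\gamma=-0.517\ldots$, it follows that
\begin{equation}\label{eq:U}
U\leq2\log\log q-\frac12,\qquad\text{that is,}\qquad\log q+2U-1\leq2(r-1).
\end{equation}
This is the second inequality in~\eqref{eq:main}. Next, because $r>40$,
\[
J=\frac{x\log x-(x-1)+\log x}{x-1}=2\log r-1+\frac{4\log r}{r^2-1}\leq2\log r-1+\frac{0.4}{r-1}.
\]
We put this and $c=\gamma<0.58$ into~\eqref{eq:master}, and then use~\eqref{eq:U}:
\[
M\leq U-2+\frac{\log q+2M-1}{r-1}\leq U+\frac{2(M-U)}{r-1}.
\]
Since $2/(r-1)<1$, this forces $M\leq U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strip}]
Let $r=(\log q)^{2\sigma-1}\geq e^2>7$. Then $x=(\log q)^2$ and $r^2x^{1-\sigma}=x^\sigma=r\log q$. Since $(r^2-1)K(0)\leq\frac{1}{1-\sigma}-\frac1\sigma$, we have
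\[
(r^2-1)J\leq\frac{r\log q-r^2}{1-\sigma}-\frac{r\log q-1}{\sigma}+\frac{1}{1-\sigma}-\frac1\sigma\leq(C_\sigma-1)\,r\log q.
\]
Thus $(r-1)J\leq(C_\sigma-1)\log q$, and multiplying~\eqref{eq:master} by $r-1$ gives $(r-3)(M+c)\leq C_\sigma\log q$. As $c>0$, this proves the first inequality. The second follows from $C_\sigma\leq1/(1-\sigma)$ and from $1/(r-3)\leq1/r+5.25/r^2$, which holds for $r\geq7$.
\end{proof}

\begin{remark}\label{rem:compare}
For $q\geq10^{30}$ and $1/2+1/\log\log q\leq\sigma\leq1-1/\log\log q$, the bound for $M$ in~\cite[Theorem 3]{CHS} is
\[
A_\sigma(\log q)^{2-2\sigma}+\frac{5.561(\log q)^{3-4\sigma}}{1-\sigma}+\frac{0.306(\log\log q)^2}{2\sigma-1}-\frac{\sigma2^{1-\sigma}}{1-\sigma},
\]
where $A_\sigma=\frac{1-e^{-v}}{v(1-\sigma)}+2.079$ and $v=\frac{3(1-\sigma)}{2(2\sigma-1)}$. The last two terms have a positive sum, because $\sigma2^{1-\sigma}\leq1$ and $1/(1-\sigma)\leq\log\log q<0.306(\log\log q)^2$. Moreover, $1-e^{-v}\geq v/(1+v)$ yields
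\[
A_\sigma\geq\frac{2(2\sigma-1)}{1-\sigma^2}+2.079=C_\sigma+1.079-\frac{2\sigma-1}{\sigma(1+\sigma)}>C_\sigma.
\]
So Theorem~\ref{thm:strip} implies that result. It also implies the estimate for the imaginary part in~\cite[Theorem 4]{CHS}. Indeed, the leading constant there is $C_\sigma\sqrt{2(1+\sigma-\sigma^2)/(2\sigma-\sigma^2)}\geq\sqrt2\,C_\sigma$, and our secondary term is covered by the error term there since $(\log q)^{1-2\sigma}\leq1/((2\sigma-1)\log\log q)$.
\end{remark}

\section{Proof of Theorem~\ref{thm:zeta}}\label{sec:zeta}

\begin{proof}[Proof of Theorem~\ref{thm:zeta}]
Let $\sigma=1$, $r=\frac12\log t+2\log\log t$ and $M=|(\zeta'/\zeta)(1+\ie t)|$. The derivation of~\eqref{eq:general} applies unchanged to $F(s)=Z(s+\ie t)$. We treat the term $1/(s-1+\ie t)$ of $F'/F$ by~\eqref{eq:IK} with $\omega=1-\ie t$, and obtain
\[
\frac{\zeta'}{\zeta}(1+\ie t)=-\sum_{n\leq x}\Lambda(n)n^{-\ie t}w(n)+\sum_\rho K(\rho-\ie t)+\sum_{k=1}^\infty K(-2k-\ie t)-K(1-\ie t).
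\]
The sum over $n$ is bounded by~\eqref{eq:primes}. For the sum over $\rho$ we use~\eqref{eq:Krho}, the identity~\eqref{eq:realZ} at $s=1+\ie t$, and the inequality $\Re(\Gamma'/\Gamma)(z)\leq\log|z|$ for $\Re z\geq1/4$, see~\cite[Lemma 2.3]{Chandee}. They give
\[
\sum_\rho|K(\rho-\ie t)|\leq\frac{2M+\log|3+\ie t|-\log2\pi}{r-1}\leq\frac{\log t+2M-1.8}{r-1}.
\]
Finally, $|K(z)|\leq2/|z(1-z)|$ for $\Re z\leq1$, so the remaining terms contribute at most
\[
\sum_{k=0}^\infty\frac{2}{4k^2+t^2}\leq\frac{2}{t^2}+\frac{\pi}{2t}\leq\frac{0.1}{r-1}.
\]
Hence~\eqref{eq:master} holds with $t$ in place of $q$, and the proof of Theorem~\ref{thm:one} applies word for word.
\end{proof}

\end{document}
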